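\documentclass[reqno]{amsart}
\usepackage{amssymb,booktabs,cite,enumitem}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\V}{\mathsf{V}}
\newcommand{\EQ}{\operatorname{EQ}}
\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\PT}{\mathrm{P}}
\let\leq\leqslant
\let\geq\geqslant
\begin{document}

\title[Identity checking and finite bases]{Identity checking and finite bases for additively idempotent semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite additively idempotent semiring $S$, the problem of
deciding whether a given identity holds in $S$ is solvable in polynomial
time or is coNP-complete. A decidable algebraic criterion separates the
two cases. The polynomial case occurs whenever $S$ is finitely based, has
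no nontrivial subgroup and does not contain the two-element lattice.
We also determine how each two-element direct factor affects the
complexity.
\end{abstract}

\maketitle

\section{Introduction and main theorem}

An \emph{additively idempotent semiring} (\emph{ai-semiring}) is a
semilattice $(S,+)$ with an associative multiplication that distributes
over $+$ from the left and from the right. It is ordered by $a\leq b$
when $a+b=b$. We work in the signature $(+,\cdot)$ and write $D_2$ for
the two-element distributive lattice.

Finite and nonfinite basis theorems for such semirings usually start
from an explicit test for their identities. The tests used by Ma and Yue
\cite{MY}, for example, involve first letters, paths and odd cycles.
We ask which finite ai-semirings admit an efficient test at all. For a
fixed finite $S$, the \emph{identity checking problem} $\EQ(S)$ takes
two terms as input and asks whether they are equal under every
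assignment in $S$. It belongs to coNP.

The answer uses the following notions. A \emph{string} over
$D\subseteq S$ is a nonempty sequence $\mathbf a=(a_1,\ldots,a_j)$ of
elements of $D$. Its product in $S$ is denoted by $[\mathbf a]$, and maps
act on strings entry by entry. A \emph{pair} $(D,k)$ consists of a
nonempty set $D\subseteq S$ and an element $k\in S$. It carries the
relations
\[
 R_j=\{\mathbf a\in D^j:[\mathbf a]\leq k\}\qquad(j\geq1).
\]
A \emph{morphism} $(D,k)\to(D',k')$ is a map $h\colon D\to D'$ such that
$[\mathbf a]\leq k$ implies $[h(\mathbf a)]\leq k'$. It need not preserve
the semiring operations. A \emph{polymorphism} of $(D,k)$ is an
operation on $D$ that preserves every $R_j$. An operation $f$ of arity
$p\geq2$ is \emph{cyclic} if $f(x_1,\ldots,x_p)=f(x_2,\ldots,x_p,x_1)$,
and \emph{idempotent} if $f(x,\ldots,x)=x$.

Call $(D,k)$ \emph{critical} if there is a string $\mathbf c$ over $D$
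such that $[\mathbf c]\nleq k$ and the following holds: for every
$l\in S$ and every morphism $h\colon(D,k)\to(S,l)$ with
$[h(\mathbf c)]\nleq l$, there is a morphism $g\colon(S,l)\to(D,k)$ with
$gh=\mathrm{id}_D$.

\begin{thm}\label{main}
Let $S$ be a finite ai-semiring.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $D_2$ does not embed in $S$ and every critical pair has an
idempotent cyclic polymorphism, then $\EQ(S)\in\PT$.
\item Otherwise $\EQ(S)$ is coNP-complete.
\item There is an algorithm that decides, from the operation tables of
$S$, whether the hypothesis of \textup{(i)} holds.
\end{enumerate}
\end{thm}

Critical pairs also give a necessary condition for a finite basis.
Bounded width, which is recalled in Section~\ref{sec:prelim}, is the
property that local consistency guarantees a solution.

\begin{thm}\label{main:fb}
Let $S$ be a finite ai-semiring in which $D_2$ does not embed and all
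multiplicative subgroups are trivial. If $S$ is finitely based, then
every critical pair has bounded width, and $\EQ(S)\in\PT$.
\end{thm}

Read contrapositively, the first conclusion is a nonfinite basis
criterion that needs no assumption from complexity theory.

Ma and Yue \cite{MY} proved that, among the six two-element
ai-semirings, only $M_2$ and $T_2$ never change finite basability when
used as direct factors. Table~\ref{tab} shows that the same two are
singled out by identity checking.
\begin{table}[htbp]
\centering\small
\caption{Two-element factors, for finite $S$ and assuming
$\PT\neq\mathrm{NP}$.}
\label{tab}
\begin{tabular}{l l}
\toprule
$E$ & Effect of passing from $S$ to $S\times E$\\
\midrule
$M_2$, $T_2$ & the complexity is unchanged\\
$L_2$, $R_2$, $N_2$ & hardness is never created, but can disappear\\
$D_2$ & the product is always coNP-complete\\
\bottomrule
\end{tabular}
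\end{table}

Our proof rests on the dichotomy theorem for constraint satisfaction
problems (CSPs) of Bulatov \cite{Bulatov} and Zhuk \cite{Zhuk}. This is
to be expected, since every CSP over a finite structure is equivalent to
some $\EQ(S)$; see Remark~\ref{rem:universal}. Two obstacles separate
Theorem~\ref{main} from that theorem. First, a counterexample to an
identity needs a \emph{lower} bound on the value of an arbitrarily large
term, whereas the relations $R_j$ express upper bounds. Second, hardness
does not pass from a subsemiring to the whole semiring, so only some of
the pairs can matter.

Section~\ref{sec:prelim} overcomes the second obstacle by moving every
counterexample into a critical pair. Section~\ref{sec:easy} overcomes
the first. In the absence of $D_2$, a term is the sum of polynomially
many of its words, and the exact value of a word is forced by boundedly
many letters and upper bounds. Section~\ref{sec:hard} proves hardness and
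completes the proof of Theorem~\ref{main}. Finite bases are treated in
Section~\ref{sec:fb}, and direct factors in Section~\ref{sec:factors}.

Identity checking has been classified for finite rings \cite{BL93}, and
it is coNP-complete for all nontrivial finite lattices \cite{BHR}. The
latter paper also proves hardness for several classes of semirings.
For finite groups the problem is in $\PT$ in the nilpotent case
\cite{BL04} and coNP-complete in the nonsolvable case \cite{HLMS}.
Results on semigroups can be found in \cite{AVG,Klima}. The connection
between \emph{systems} of equations and CSPs is developed in \cite{LZ06}.

For ai-semirings, Jackson's translation of universal Horn sentences into
identities of flat algebras \cite{J08} and the hypergraph constructions
of Jackson, Ren and Zhao \cite{JRZ} connect identities with
homomorphism problems. Jackson \cite{J26} has recently encoded digraph
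CSPs in the membership and finite basis problems for nilpotent
ai-semirings. These papers build semirings from combinatorial problems.
We go in the opposite direction and start from an arbitrary finite
ai-semiring. We know of no earlier dichotomy for identity checking in
this class.

Some of our tools have precedents. The absence of $D_2$ is the dividing
line for \emph{evaluating} circuits over a finite ai-semiring, by work of
Ganardi, Hucke, K\"onig and Lohrey \cite{GHKL}. Inequalities such as
\eqref{eq:omega} and \eqref{eq:local} below are familiar from the study
of polynomial closures of classes of languages \cite{PW}. We also use
Pol\'ak's syntactic semiring \cite{Polak}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $S$ is a finite ai-semiring, $\V(S)$ is the variety it
generates, $n=|S|$ and $\omega=n!$. The word \emph{idempotent}, applied
to an element, refers to multiplication. Thus $a^\omega$ is idempotent
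for every $a\in S$. We write $S^1$ for the multiplicative semigroup with
an identity adjoined.

As in \cite{MY}, the \emph{absorption} $\mathbf t\preceq\mathbf s$ is the
identity $\mathbf t+\mathbf s\approx\mathbf s$. An identity is equivalent
to two absorptions. The \emph{words of} a term are those obtained by
multiplying it out, and the term is equal to their sum. There may be
exponentially many of them.

If $y$ is a product of $n+1$ elements in a semigroup of order at most
$n$, then two of its prefixes have the same value $y_1$, so $y_1=y_1z$
for some $z$. Taking $g=z^\omega$ gives a factorization
\begin{equation}\label{eq:factor}
 y=y_1gy_2\qquad\text{with $g$ idempotent and $y_2$ possibly absent.}
\end{equation}

Let $\mathbb B$ be a finite set $B$ with finitely many relations. An
instance of $\CSP(\mathbb B)$ is a list of constraints, each requiring a
tuple of variables to lie in one of the relations. An
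\emph{$L$-strategy} for an instance is a nonempty family of partial
assignments, each defined on at most $L$ variables, with three
properties. Every member satisfies the constraints whose variables lie in
its domain. The family is closed under restriction. Every member defined
on fewer than $L$ variables extends within the family to any further
variable. The structure $\mathbb B$ has \emph{bounded width} if, for some
$L$, every instance with an $L$-strategy has a solution; see \cite{FV}.
We use the following known results.

\begin{thm}\label{csp}
Let $\mathbb B$ be as above and let $p>|B|$ be a prime.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\mathbb B$ has a cyclic polymorphism, then
$\CSP(\mathbb B)\in\PT$ \cite{Bulatov,Zhuk}.
\item Suppose that all singletons are relations of $\mathbb B$ and that
$\mathbb B$ has no cyclic polymorphism of arity $p$. Then
$\CSP(\mathbb B)$ is NP-complete \cite{BK,BJK}, and $\mathbb B$ does not
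have bounded width \cite{BK,LZ07}.
\item The clone generated by an idempotent cyclic operation on $B$
contains a cyclic operation of arity $p$ \cite{BK}.
\end{enumerate}
\end{thm}

Idempotence is not needed in (a), because a cyclic polymorphism of
$\mathbb B$ yields an idempotent cyclic polymorphism of its core.

For a pair $(D,k)$, let $\mathbb D_M$ be the set $D$ with the relations
$R_1,\ldots,R_M$ and all singletons. The pair has \emph{bounded width} if
every $\mathbb D_M$ does. There are only finitely many $p$-ary operations
on $D$. Hence, if every $\mathbb D_M$ has a cyclic polymorphism of arity
$p$, then one operation serves for all $M$, and it is an idempotent cyclic
polymorphism of $(D,k)$.

\begin{lem}\label{noD}
If $D_2$ does not embed in $S$, then every member of $\V(S)$ satisfies
\begin{equation}\label{eq:omega}
 e\leq(eae)^\omega\qquad\text{for all $a$ and all idempotents $e$.}
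\end{equation}
\end{lem}
\begin{proof}
In $S$, put $f=(eae)^\omega$ and $g=e+f$. Then $f$ and $g$ are
idempotent, $f\leq g$ and $fg=gf=f$. So $\{f,g\}$ is a copy of $D_2$
unless $f=g$. Thus $S$ satisfies the identity
$x^\omega\preceq(x^\omega yx^\omega)^\omega$.
\end{proof}

The next lemma is a pointed version of the usual passage to a core.

\begin{lem}\label{critical}
If $\mathbf a$ is a string over $S$ and $[\mathbf a]\nleq k_0$, then there
are a critical pair $(D,k)$ and a morphism $h_0\colon(S,k_0)\to(D,k)$ with
$[h_0(\mathbf a)]\nleq k$.
\end{lem}
\begin{proof}
Consider all $(\mathbf b,l)$ such that $\mathbf b$ has the same length as
$\mathbf a$ and $[\mathbf b]\nleq l$. Write
$(\mathbf b,l)\to(\mathbf b',l')$ if some morphism $(S,l)\to(S,l')$ sends
$\mathbf b$ to $\mathbf b'$. This is a preorder on a finite set. Choose
$(\mathbf c,k)$ with $(\mathbf a,k_0)\to(\mathbf c,k)$ such that
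$(\mathbf c,k)\to(\mathbf b,l)$ always implies
$(\mathbf b,l)\to(\mathbf c,k)$.

Among the endomorphisms of $(S,k)$ that fix $\mathbf c$, choose $\rho$ with
an image $D$ of least size. After replacing $\rho$ by a power, we may
assume that it fixes $D$ pointwise. Composition with $\rho$ gives a
morphism $h_0\colon(S,k_0)\to(D,k)$ sending $\mathbf a$ to $\mathbf c$.

To see that $(D,k)$ is critical, let $h\colon(D,k)\to(S,l)$ satisfy
$[h(\mathbf c)]\nleq l$. The morphism $h\rho$ shows that
$(\mathbf c,k)\to(h(\mathbf c),l)$. Hence some morphism
$g_0\colon(S,l)\to(S,k)$ sends $h(\mathbf c)$ to $\mathbf c$. The
endomorphism $\rho g_0h\rho$ fixes $\mathbf c$, so its image is all of
$D$. Therefore $\pi=\rho g_0h$ permutes $D$. Its inverse is a power of
$\pi$ and is thus a morphism. Take $g=\pi^{-1}\rho g_0$.
\end{proof}

\section{The polynomial-time case}\label{sec:easy}

In this section $D_2$ does not embed in $S$, so \eqref{eq:omega} is
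available.

\begin{thm}\label{easy}
If every critical pair has an idempotent cyclic polymorphism, then
$\EQ(S)\in\PT$. When an identity fails, a counterexample can be found in
polynomial time.
\end{thm}

\subsection{Short expansions of terms}

\begin{lem}\label{exchange}
There is an integer $\mu$ with the following property. For all
$a_1,\ldots,a_\mu$ and $b_1,\ldots,b_\mu$ in $S$, one can replace $a_i$ by
$b_i$, for a nonempty set of indices $i$, so that the resulting product
is at least $a_1\cdots a_\mu$.
\end{lem}
\begin{proof}
Put $q=2n\omega+1$. Colour the pair $i<j$ in $\{0,\ldots,\mu\}$ by
$a_{i+1}\cdots a_j$. For large $\mu$, Ramsey's theorem gives $q$
consecutive blocks of indices whose $a$-products all equal one idempotent
$e$. Among the $n\omega$ even-numbered blocks, choose $\omega$ whose
$b$-products have a common value $d$, and make the replacement in these
blocks. The product over the $q$ blocks changes from $e$ to
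$(ede)^\omega\geq e$.
\end{proof}

\begin{lem}\label{few}
Given a term $\mathbf t$, one can compute in polynomial time a set $W$ of
words of $\mathbf t$ such that $S$ satisfies
$\mathbf t\approx\sum_{\mathbf w\in W}\mathbf w$.
\end{lem}
\begin{proof}
View $\mathbf t$ as a binary tree. A \emph{selection} is a subtree that
contains the root, both children of each of its product nodes, and
exactly one child of each of its sum nodes. The words of $\mathbf t$ are
obtained by reading the leaves of the selections from left to right.

A \emph{turn} of a selection is a sum node at which it takes the right
child. A turn is \emph{lowest} if there is no turn below it. A sum node
of a selection is a turn exactly when it is a lowest turn or has a lowest
turn in its right subtree. So a selection can be reconstructed from its
lowest turns. Let $W$ consist of the words of the selections with fewer
than $\mu$ lowest turns. Since $\mu$ is a constant, $W$ can be listed in
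polynomial time.

Fix an assignment, and consider a selection with at least $\mu$ lowest
turns. Choose $\mu$ of them. Their subtrees are disjoint, so the word of
the selection factors as $\mathbf u_1\cdots\mathbf u_\mu$, where
$\mathbf u_i$ contains the selected leaves below the $i$th chosen turn.
Let $\mathbf u_i'$ be the word obtained by taking the left child at that
turn and at all sum nodes below it. Replacing $\mathbf u_i$ by
$\mathbf u_i'$ for a nonempty set of indices gives the word of a selection
with fewer turns. By Lemma~\ref{exchange}, one of these words has a value
at least that of the original word. Induction on the total number of
turns shows that the value of every word of $\mathbf t$ lies below the
value of a member of $W$.
\end{proof}

\subsection{Forcing the value of a word}

In the next two lemmas, $T$ is a member of $\V(S)$ with at most $n$
elements. Part (ii) of the first will be used in Section~\ref{sec:fb}.

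\begin{lem}\label{rigid}
Let $r,u,u'\in T$, let $y$ be a product of $n+1$ elements of $T$, and
suppose that $r\in ruyT^1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $ru'\leq ru$, then $ru'y=ruy$.
\item If $e\leq eae$ for all $a\in T$ and all idempotents $e\in T$, then
$ru'y\geq ruy$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $y=y_1gy_2$ as in \eqref{eq:factor}, and put $b=ruy_1g$. Then
$b=bg$, and $r=bv$ for some $v\in T^1$. Hence
\[
 ru'y_1g=bh,\qquad\text{where }h=gvu'y_1g.
\]
In (i) we have $bh\leq b$, so the sequence $bh^j$ is decreasing. By
\eqref{eq:omega},
\[
 b=bg\leq bh^\omega\leq bh\leq b.
\]
In (ii) we have $b=bg\leq bh$. In both cases multiply on the right by
$y_2$.
\end{proof}

\begin{lem}\label{certificate}
For every string $(a_1,\ldots,a_m)$ over $T$ there is a set $I$ of at most
$n(n+3)$ positions with the following property. If a string
$(b_1,\ldots,b_m)$ satisfies
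\[
 b_i=a_i\quad\text{and}\quad b_1\cdots b_i\leq a_1\cdots a_i
 \qquad\text{for all }i\in I,
\]
then $b_1\cdots b_m=a_1\cdots a_m$.
\end{lem}
\begin{proof}
Put $r_i=a_1\cdots a_i$. The right ideals $r_iT^1$ decrease, so the
positions split into at most $n$ intervals on which $r_iT^1$ is constant.
Let $I$ contain the first position and the last $n+2$ positions of each
interval, or the whole interval if it is shorter.

We show by induction that the two strings have the same prefix product at
the end of each interval $[i,j]$. The induction hypothesis and $b_i=a_i$
give $b_1\cdots b_i=r_i$. If $[i,j]\subseteq I$, there is nothing more to
prove. Otherwise $j'=j-n-1$ exceeds $i$ and belongs to $I$. Apply
Lemma~\ref{rigid}(i) with
\[
 r=r_i,\qquad u=a_{i+1}\cdots a_{j'},\qquad u'=b_{i+1}\cdots b_{j'},
 \qquad y=a_{j'+1}\cdots a_j.
\]
Since $y$ is also $b_{j'+1}\cdots b_j$, we obtain $b_1\cdots b_j=r_j$.
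\end{proof}

\subsection{Solving systems of upper bounds}

Fix a pair $(D,k)$, and let $A$ be the subsemiring generated by $D$. For
$a,b\in A$, write $a\sqsubseteq b$ if
\[
 [\mathbf p]\,b\,[\mathbf q]\leq k\quad\Longrightarrow\quad
 [\mathbf p]\,a\,[\mathbf q]\leq k
\]
for all strings $\mathbf p,\mathbf q$ over $D$, either of which may be
absent. Every element of $A$ is a sum of products of elements of $D$, and
a sum is at most $k$ exactly when all its summands are. It follows that
the equivalence associated with $\sqsubseteq$ is a congruence. Let
$T=T(D,k)$ be the quotient and let $\overline a$ be the class of $a$. Then
$\overline a\leq\overline b$ if and only if $a\sqsubseteq b$. In
particular,
\begin{equation}\label{eq:down}
 \overline a\leq\overline b\ \text{ and }\ b\leq k
 \quad\Longrightarrow\quad a\leq k.
\end{equation}

\begin{lem}\label{solve}
Suppose that $(D,k)$ has an idempotent cyclic polymorphism. Consider
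finite systems of conditions of the forms
\[
 \beta(x)=d\quad(d\in D),\qquad
 \overline{\beta(\mathbf s)}\leq c\quad(\mathbf s\text{ a term},\ c\in T)
\]
on an assignment $\beta$ with values in $D$. One can decide in polynomial
time whether such a system has a solution, and find one if it does.
\end{lem}
\begin{proof}
Let $f$ be the polymorphism and $p$ its arity. It acts entry by entry on
$p$-tuples of strings of equal length. Let $U$ be $T$ with a new element
$0$ that is an additive identity and a multiplicative zero. Define
\[
 F(c_1,\ldots,c_p)=\sum\overline{[f(\mathbf a_1,\ldots,\mathbf a_p)]}
 \qquad(c_1,\ldots,c_p\in U).
\]
The sum is taken over all strings $\mathbf a_1,\ldots,\mathbf a_p$ over
$D$ of a common length with $\overline{[\mathbf a_i]}\leq c_i$ for every
$i$. It has finitely many distinct summands, and an empty sum is $0$.

The operation $F$ is cyclic and monotone, and it satisfies
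\begin{align}
 \overline{f(d_1,\ldots,d_p)}&\leq F(\overline{d_1},\ldots,\overline{d_p}),
 \label{F1}\\
 F(c_1,\ldots,c_p)\,F(c_1',\ldots,c_p')&\leq F(c_1c_1',\ldots,c_pc_p'),
 \label{F2}\\
 F(c,\ldots,c)&\leq c.\label{F3}
\end{align}
For \eqref{F1}, use strings of length one. For \eqref{F2}, multiply out
and concatenate strings. Inequality \eqref{F3} is clear for $c=0$, so let
$c=\overline b$ and suppose that $[\mathbf a_i]\sqsubseteq b$ for all $i$.
If $[\mathbf p]b[\mathbf q]\leq k$, then
$[\mathbf p\mathbf a_i\mathbf q]\leq k$ for all $i$. As $f$ is an
idempotent polymorphism, it follows that
$[\mathbf p\,f(\mathbf a_1,\ldots,\mathbf a_p)\,\mathbf q]\leq k$. Thus
every summand of $F(c,\ldots,c)$ is at most $c$.

Let $\mathbb B$ be the disjoint union of $D$ and $U$ with the following
relations: the set $D$, its singletons, the sets $\{a\in U:a\leq c\}$ for
$c\in T$, and
\begin{gather*}
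 \{(d,c)\in D\times U:\overline d\leq c\},\\
 \{(a,b,c)\in U^3:a+b\leq c\},\qquad \{(a,b,c)\in U^3:ab\leq c\}.
\end{gather*}
Consider the operation that equals $f$ on $D^p$, equals $F$ on $U^p$, and
is $0$ on mixed tuples. By monotonicity and \eqref{F1}--\eqref{F3}, it is
a cyclic polymorphism of $\mathbb B$. So $\CSP(\mathbb B)\in\PT$ by
Theorem~\ref{csp}(a).

To express $\overline{\beta(\mathbf s)}\leq c$, give every node of
$\mathbf s$ an auxiliary variable in $U$. At a leaf labelled $x$, require
it to be at least $\overline{\beta(x)}$. At an inner node, require it to
be at least the sum or product of the variables of the children. At the
root, require it to be at most $c$. By monotonicity, these constraints can
be met exactly when $\overline{\beta(\mathbf s)}\leq c$. This decides
solvability. A solution is found by fixing the variables one at a time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{easy}]
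It suffices to test an absorption $\mathbf t\preceq\mathbf s$. Compute the
set $W$ of Lemma~\ref{few} for $\mathbf t$. Run through all critical pairs
$(D,k)$, all words $x_1\cdots x_m\in W$, all sets $I$ of at most $n(n+3)$
positions, and all elements $d_i\in D$ and $c_i,c\in T(D,k)$ for $i\in I$.
Here the variables $x_i$ need not be distinct. For each choice, apply
Lemma~\ref{solve} to the system
\begin{equation}\label{eq:system}
 \overline{\beta(\mathbf s)}\leq c,\qquad
 \beta(x_i)=d_i,\qquad
 \overline{\beta(x_1\cdots x_i)}\leq c_i\qquad(i\in I),
\end{equation}
giving arbitrary values in $D$ to the other variables of $\mathbf t$.
Whenever a solution $\beta$ is returned, evaluate $\mathbf t$ and
$\mathbf s$. Report failure if $\beta(\mathbf t)\nleq\beta(\mathbf s)$ for
one of these solutions, and validity otherwise. There are polynomially
many choices, and a report of failure is always correct.

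Suppose that $\alpha_0(\mathbf t)\nleq k_0=\alpha_0(\mathbf s)$ for some
assignment $\alpha_0$. Then $\alpha_0(\mathbf w)\nleq k_0$ for some
$\mathbf w=x_1\cdots x_m\in W$. Apply Lemma~\ref{critical} to the string
$(\alpha_0(x_1),\ldots,\alpha_0(x_m))$, and put
$\alpha(x)=h_0(\alpha_0(x))$ for every variable $x$. Then
$\alpha(\mathbf w)\nleq k$. Every word of $\mathbf s$ has $\alpha_0$-value
at most $k_0$, and hence $\alpha$-value at most $k$. Therefore
$\alpha(\mathbf s)\leq k$.

Apply Lemma~\ref{certificate} in $T(D,k)$ to the string with entries
$\overline{\alpha(x_i)}$. With the resulting set $I$, take
\[
 c=\overline{\alpha(\mathbf s)},\qquad d_i=\alpha(x_i),\qquad
 c_i=\overline{\alpha(x_1\cdots x_i)}.
\]
The system \eqref{eq:system} then has the solution $\alpha$. Moreover,
\emph{every} solution $\beta$ satisfies
$\overline{\beta(\mathbf w)}=\overline{\alpha(\mathbf w)}$. By
\eqref{eq:down}, we have $\beta(\mathbf w)\nleq k$ and
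$\beta(\mathbf s)\leq k$. So whichever solution is returned is a
counterexample.
\end{proof}

\section{The two hard cases}\label{sec:hard}

\subsection{Semirings containing the lattice}

The following reduction is the familiar one for lattices \cite{BHR},
preceded by a substitution that makes it valid in all of $S$.

\begin{thm}\label{hard:D}
If $D_2$ embeds in $S$, then $\EQ(S)$ is coNP-complete.
\end{thm}
\begin{proof}
Two-colourability of $3$-uniform hypergraphs is NP-complete
\cite{Lovasz}. Given such a hypergraph with vertices $1,\ldots,m$ and a
nonempty edge set $\mathcal E$, put
\[
 \mathbf y=x_1+\cdots+x_m,\qquad
 \mathbf v=\mathbf y+\mathbf y^2+\cdots+\mathbf y^n,\qquad
 \mathbf z_i=\mathbf v^\omega x_i\mathbf v^\omega.
\]
Consider the absorption
\begin{equation}\label{eq:colour}
 \prod_{E\in\mathcal E}\ \sum_{i\in E}\mathbf z_i\ \preceq
 \sum_{\{i,j,l\}\in\mathcal E}\mathbf z_i\mathbf z_j\mathbf z_l,
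\end{equation}
where the product is taken in a fixed order and the right side includes
all six orderings of each edge. Its size is polynomial.

If the hypergraph has a proper colouring by $0$ and $1$, use it as an
assignment in $D_2$. Then $\mathbf z_i$ has the value of $x_i$, the left
side is $1$ and the right side is $0$.

Suppose that there is no proper colouring, and fix an assignment in $S$.
Let $v$ and $z_i$ be the values of $\mathbf v$ and $\mathbf z_i$. The
element $v$ is the sum of all positive powers of the value of $\mathbf y$,
so $v^2\leq v$. With $e=v^\omega$, we obtain
$z_i\leq v^{2\omega+1}\leq e$ and $ez_i=z_ie=z_i$. Hence deleting factors
from a product of the $z_i$ can only increase it. The left side of
\eqref{eq:colour} is a sum of products whose sets of indices meet every
edge. Each such set contains an edge, since otherwise it and its
complement would be a proper colouring. Each product is therefore below a
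summand of the right side, and \eqref{eq:colour} holds.
\end{proof}

\subsection{Critical pairs}

Let $(D,k)$ be critical, and let $\mathbf c$ be a string as in the
definition. If all $R_j$ are empty, the pair trivially has bounded width
and an idempotent cyclic polymorphism. We disregard this case. Call $M$
\emph{large} if some $R_j$ with $j\leq M$ is nonempty and, for all
$l\in S$, every map $D\to S$ that is not a morphism $(D,k)\to(S,l)$ fails
on a string of length at most $M$. All but finitely many $M$ are large.

Take a new variable $x_d$ for each $d\in D$. For a string $\mathbf a$ over
$D$, let $\mathbf x_{\mathbf a}$ be the corresponding word in these
variables. Let $\mathcal I$ be an instance of $\CSP(\mathbb D_M)$ in which
no variable is confined to two different singletons. Form the sum of the
following words:
\begin{itemize}
\item the words $\mathbf x_{\mathbf a}$ for
$\mathbf a\in R_1\cup\cdots\cup R_M$;
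\item the words $y_1\cdots y_j$ for the constraints
$(y_1,\ldots,y_j)\in R_j$ of $\mathcal I$, with $x_d$ written in place of
every variable confined to $\{d\}$.
\end{itemize}
Denote this sum by $\mathbf P_{\mathcal I}$.

\begin{lem}\label{encode}
If $M$ is large, then $\mathcal I$ has a solution if and only if
$\mathbf x_{\mathbf c}\preceq\mathbf P_{\mathcal I}$ fails in $S$.
\end{lem}
\begin{proof}
A solution, extended by $x_d\mapsto d$, gives $\mathbf P_{\mathcal I}$ a
value at most $k$ and gives $\mathbf x_{\mathbf c}$ the value
$[\mathbf c]\nleq k$.

Conversely, let $\alpha$ be an assignment of all the variables with
$\alpha(\mathbf x_{\mathbf c})\nleq l=\alpha(\mathbf P_{\mathcal I})$. The
first group of words shows that $h(d)=\alpha(x_d)$ defines a morphism
$(D,k)\to(S,l)$, and $[h(\mathbf c)]\nleq l$. Let $g$ be a morphism
$(S,l)\to(D,k)$ with $gh=\mathrm{id}_D$. Give the value $d$ to every
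variable confined to $\{d\}$, and the value $g(\alpha(y))$ to every other
variable $y$. Since $g(\alpha(x_d))=d$, the second group of words shows
that this is a solution.
\end{proof}

\begin{thm}\label{hard:pair}
If some critical pair has no idempotent cyclic polymorphism, then
$\EQ(S)$ is coNP-complete. This remains true for absorptions
$\mathbf w\preceq\mathbf P$ in which $\mathbf w$ is a fixed word and
$\mathbf P$ is a sum of words of bounded length.
\end{thm}
\begin{proof}
Fix a prime $p>n$. For some large $M$, the structure $\mathbb D_M$ has no
cyclic polymorphism of arity $p$. By Theorem~\ref{csp}(b), its CSP is
NP-complete. Instances with conflicting singleton constraints have no
solution and are sent to
$\mathbf x_{\mathbf c}\preceq\mathbf x_{\mathbf c}$. For the other
instances use Lemma~\ref{encode}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) is Theorem~\ref{easy}. Part (ii) follows from
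Theorems~\ref{hard:D} and~\ref{hard:pair}.

For (iii), let $h\colon D\to S$ be a map. The elements
$([\mathbf a],[h(\mathbf a)])$ form the subsemigroup of $S\times S$
generated by the graph of $h$. So one can decide whether $h$ is a
morphism. In the same way, one can test a $p$-ary operation for being a
polymorphism by computing a subsemigroup of the direct power $S^{p+1}$.
By Theorem~\ref{csp}(c), it suffices to search for cyclic polymorphisms of
one prime arity $p>n$. Finally, whether $\mathbf c$ witnesses criticality
depends only on the tuple $([h(\mathbf c)])_{h\in S^D}$. These tuples form
a computable finite semigroup, so criticality is decidable.
\end{proof}

\begin{remark}
Theorem~\ref{main} also holds when the elements of a set $C\subseteq S$
are named by constants. One considers only pairs with $C\subseteq D$ and
morphisms that fix $C$ pointwise; the condition on $D_2$ still refers to
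the signature $(+,\cdot)$. In Section~\ref{sec:easy} a constant is treated
as a variable with a prescribed value, and in Lemma~\ref{encode} it is
used in place of $x_d$. The case $C=S$ gives a dichotomy for the
equivalence of polynomial functions.
\end{remark}

\begin{remark}
If $D_2$ does not embed in $S$, the complexity is the same when the input
must be written as sums of words. For semirings containing $D_2$ that
restricted problem can be easier, as $D_2$ itself shows, and we do not
classify it.
\end{remark}

\section{Finitely based semirings}\label{sec:fb}

In this section $S$ satisfies the hypotheses of Theorem~\ref{main:fb} and
is finitely based. Let $S_7=\{1,a,\infty\}$ be the ai-semiring with
multiplicative identity $1$ and zero $\infty$ in which $a^2=\infty$ and
any two distinct elements have sum $\infty$. We use the theorem of Wang,
Yin and Wang \cite[Theorem~1.1]{WYW} and of Yue and Shao \cite{YS} that a
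finite ai-semiring whose variety contains $S_7$ is nonfinitely based.

\begin{lem}\label{local}
The semiring $S$ satisfies
\begin{equation}\label{eq:local}
 e\leq eae\qquad\text{for all $a$ and all idempotents $e$.}
\end{equation}
Consequently, $y\leq yzy$ whenever $z\in S^1$ and $y$ is a product of
$n+1$ elements.
\end{lem}
\begin{proof}
Suppose that $a\in eSe$ and $e\nleq a$. Since subgroups are trivial, all
high powers of $a$ equal $a^\omega$, and $a^\omega\geq e$ by
\eqref{eq:omega}. Replace $a$ by its last power that is not above $e$.
Then $e\leq a^i$ for all $i\geq2$. No positive power of $a$ is below $e$:
otherwise $a^\omega=e$, and then $a=a^{\omega+1}=a^\omega=e$.

Put $a^0=e$. The subsemiring generated by $e$ and $a$ consists of the sums
$\sum_{i\in J}a^i$ over finite nonempty sets $J$ of nonnegative integers.
If $J$ is neither $\{0\}$ nor $\{1\}$, this sum is strictly above $e$, so
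it differs from both $e$ and $a$. Sending all these sums to $\infty$, and
$e,a$ to $1,a$, defines a homomorphism onto $S_7$. This contradicts the
theorem just quoted. The last assertion follows from \eqref{eq:factor}.
\end{proof}

\begin{lem}\label{closure}
There is an integer $m$ with the following property. Let $Y$ be a set of
variables and let $\mathcal K\subseteq Y^+$. Assume that
$\theta(\mathbf q)\in\mathcal K$ whenever
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\mathbf q\preceq\mathbf Q$ holds in $S$, it has at most $m$
variables, and $\mathbf q$ is a word with no repeated variable;
\item $\theta$ substitutes words in $Y^+$ for the variables and sends
every word of $\mathbf Q$ into $\mathcal K$.
\end{enumerate}
If $\mathbf w\in Y^+$, all words of $\mathbf P$ lie in $\mathcal K$ and
$\mathbf w\preceq\mathbf P$ holds in $S$, then $\mathbf w\in\mathcal K$.
\end{lem}
\begin{proof}
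Take a finite basis consisting of absorptions
$x_1\cdots x_j\preceq\mathbf Q_0$. By \cite[Lemma~2.2]{MY}, the word
$\mathbf w$ is reached from the words of $\mathbf P$ in finitely many
steps of the following kind. For a substitution $\sigma$ of sums of words
and possibly empty words $\boldsymbol\ell,\mathbf r$ such that all words
of $\boldsymbol\ell\sigma(\mathbf Q_0)\mathbf r$ have been reached, one
adds a word $\boldsymbol\ell\mathbf v_1\cdots\mathbf v_j\mathbf r$, where
$\mathbf v_i$ is a word of $\sigma(x_i)$. Variables outside $Y$ can be
replaced throughout by a member of $Y$.

In such a step, take new variables $z_0,\ldots,z_{j+1}$. Substitute
$\sum_{i:\,x_i=x}z_i$ for each variable $x$ among $x_1,\ldots,x_j$, and
multiply by $z_0$ on the left and by $z_{j+1}$ on the right. Omit $z_0$ if
$\boldsymbol\ell$ is empty, and omit $z_{j+1}$ if $\mathbf r$ is empty.
This gives a valid absorption $z_0\cdots z_{j+1}\preceq\mathbf Q$ whose
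number of variables is bounded in terms of the basis. Let $\theta$ send
$z_0,\ldots,z_{j+1}$ to
$\boldsymbol\ell,\mathbf v_1,\ldots,\mathbf v_j,\mathbf r$, and every
remaining variable $x$ to a word of $\sigma(x)$. The step now has the form
in (a) and (b), so it stays within $\mathcal K$.
\end{proof}

Fix $k\in S$. A \emph{partial string} is a nonempty sequence of elements
of $S$ and blanks. Its \emph{values} are the products obtained by
replacing each maximal run of blanks with one arbitrary element of $S$.
It is \emph{forbidden} if none of its values is at most $k$. Put
$N=n(n+1)(n+2)$.

\begin{lem}\label{shrink}
In a forbidden partial string, all but at most $N$ entries can be made
blank so that it remains forbidden.
\end{lem}
\begin{proof}
Make as many entries blank as possible while keeping the string
forbidden. Suppose that $j$ runs of blanks result, separating strings
$\mathbf b_0,\ldots,\mathbf b_j$, of which the first and last may be
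absent. The nonempty sets
\[
 V_i=[\mathbf b_0]S[\mathbf b_1]S\cdots[\mathbf b_i]S\qquad(0\leq i<j)
\]
decrease. If $V_{i-1}=V_i$, then making $\mathbf b_i$ blank does not
change the set of values. Hence $j\leq n$.

If some $\mathbf b_i$ had more than $n(n+2)$ entries, then $n+3$
consecutive prefixes of $\mathbf b_i$ would generate the same right ideal.
Let $r$ be the product of the first of these prefixes, $u$ the next entry
and $y$ the product of the following $n+1$ entries. By
Lemma~\ref{rigid}(ii), after $u$ is made blank every value lies above a
former value. The string would remain forbidden, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:fb}]
Let $(D,k)$ be critical. We may assume that some $R_j$ is nonempty, and it
suffices to treat $\mathbb D_M$ for large $M$. Put
\[
 L=M+N+(N+m)(2n+1)(n+1).
\]
Let $\mathcal I$ be an instance with an $L$-strategy $\mathcal H$. It has
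no conflicting singleton constraints. By Lemma~\ref{encode}, we must show
that $\mathbf x_{\mathbf c}\preceq\mathbf P_{\mathcal I}$ fails in $S$.

Let $Y$ consist of the variables of $\mathcal I$ and the variables $x_d$.
Extend every $\gamma\in\mathcal H$ by $x_d\mapsto d$. Given a word in
$Y^+$, we may \emph{mark} some positions whose variables lie in the domain
of $\gamma$. Writing the $\gamma$-values at these positions and blanks
elsewhere gives a partial string. Let $\mathcal K$ be the set of words for
which no choice of $\gamma$ and of marks gives a forbidden partial string.

Marking all positions shows that $\mathbf x_{\mathbf c}\notin\mathcal K$.
All words of $\mathbf P_{\mathcal I}$ lie in $\mathcal K$. This is clear
for the words $\mathbf x_{\mathbf a}$. For a word coming from a
constraint, restrict $\gamma$ to the marked variables and extend it within
$\mathcal H$ to all variables of that constraint. The resulting value is
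at most $k$. It remains to verify the assumption of Lemma~\ref{closure}.

Let $\mathbf q\preceq\mathbf Q$ and $\theta$ be as in that lemma, and
suppose that $\theta(\mathbf q)\notin\mathcal K$. By Lemma~\ref{shrink},
some $\gamma\in\mathcal H$ and at most $N$ marks in $\theta(\mathbf q)$
give a forbidden partial string. Restrict $\gamma$ to the marked
variables. As $\mathbf q$ has no repeated variable, we can regard these
\emph{original} marks as lying in the words $\theta(z)$, where $z$ ranges
over all variables of the absorption. The unmarked parts of these words
form at most $N+m$ nonempty factors, which we call \emph{gaps}.

We process the gaps in turn. Cut a gap into blocks of length $n+1$,
followed by a shorter and possibly empty remainder. Read the blocks from
left to right, keeping those already read divided into consecutive groups
with the following properties:
\begin{itemize}
\item in each group only the first and last blocks are marked, and they
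have the same product under $\gamma$, called the \emph{label} of the
group;
\item different groups have different labels.
\end{itemize}
To read a block, mark it and extend $\gamma$ to its variables. If its
product is a new label, it starts a new group. Otherwise merge the group
with that label, all later groups and the new block. Then unmark the inner
blocks of the merged group, and restrict $\gamma$ to the variables that
are still marked somewhere. After the last block, mark the remainder and
extend $\gamma$ to it. A gap has at most $n$ groups, so it never carries
more than $(2n+1)(n+1)$ marks. The choice of $L$ therefore permits all the
extensions.

Assign to each gap the product of its labels and of the $\gamma$-values of
its remainder, in order. Let $\beta(z)$ be the product obtained from
$\theta(z)$ by using these elements for the gaps and the $\gamma$-values
at the original marks. Then $\beta(\mathbf q)$ is a value of the original
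forbidden partial string, so $\beta(\mathbf q)\nleq k$.

Now use the final $\gamma$ and the final marks. A group with label $y$
contributes $y$ or $yuy$ with $u\in S^1$, and this is at least $y$ by
Lemma~\ref{local}. Hence every value of the partial string of $\theta(z)$
is at least $\beta(z)$. The first and last positions of $\theta(z)$ are
marked, so runs of blanks do not merge under concatenation. For a word
$\mathbf v$ of $\mathbf Q$, every value of the resulting partial string of
$\theta(\mathbf v)$ is thus at least $\beta(\mathbf v)$. Since
$\theta(\mathbf v)\in\mathcal K$, we get $\beta(\mathbf v)\leq k$.
Consequently $\beta(\mathbf q)\leq\beta(\mathbf Q)\leq k$, a contradiction.

Thus $(D,k)$ has bounded width. By Theorem~\ref{csp}(b), every
$\mathbb D_M$ has a cyclic polymorphism of a fixed prime arity $p>n$. So
$(D,k)$ has an idempotent cyclic polymorphism, and Theorem~\ref{easy}
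gives $\EQ(S)\in\PT$.
\end{proof}

\begin{remark}
Both structural hypotheses are needed, unless $\PT=\mathrm{NP}$. The
lattice $D_2$ is finitely based. So is the flat extension of the symmetric
group of degree three \cite{J08}. Its identities encode the
quasi-identities of that group, and checking these is coNP-complete
\cite{AG}. Conversely, tractability does not imply a finite basis. The
semiring $C_{10}$ of \cite{MY} satisfies the structural hypotheses and is
nonfinitely based, although its identities are checked by a test for
bipartiteness.
\end{remark}

\section{Two-element factors}\label{sec:factors}

The two-element ai-semirings have the additive order $0<1$. Besides $D_2$
they are $L_2$, $R_2$, $M_2$, $T_2$ and $N_2$, in which $xy$ equals $x$,
$y$, $x+y$, $1$ and $0$, respectively. Reductions in this section are
polynomial-time Turing reductions.

\begin{thm}\label{factors}
Let $E$ be a two-element ai-semiring.
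\begin{enumerate}[label=\textup{(\roman*)}]
\item If $E\in\{M_2,T_2\}$, then $\EQ(S)$ and $\EQ(S\times E)$ reduce to
each other for every finite $S$.
\item If $E\in\{L_2,R_2,N_2\}$, then $\EQ(S\times E)$ reduces to $\EQ(S)$.
There is a finite $S$ such that $\EQ(S)$ is coNP-complete and
$\EQ(S\times E)\in\PT$.
\item The problem $\EQ(S\times D_2)$ is coNP-complete for every finite
$S$.
\end{enumerate}
\end{thm}

We use the language quotients of \cite[Section~4]{MY}. For a finite
language $K$, there is a finite ai-semiring $Q(K)$ in which
$\mathbf w\preceq\mathbf P$ holds exactly when
\[
 \boldsymbol\ell\,\sigma(\mathbf P)\,\mathbf r\subseteq K
 \quad\Longrightarrow\quad
 \boldsymbol\ell\,\sigma(\mathbf w)\,\mathbf r\subseteq K
\]
for all substitutions $\sigma$ of nonempty finite sets of nonempty words
and all possibly empty words $\boldsymbol\ell,\mathbf r$. Let $K_0$
consist of all words of length one or two over $\{a,b,c\}$ except $ab$.
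For a finite nonempty digraph $G$ and a new letter $*$, let $K_G$ consist
of the vertices $v$, the edges $uv$ and the words $v*$. Put
\[
 S_G=Q(K_0)\times Q(K_G).
\]
The \emph{head digraph} of a sum of words $\mathbf P$ has as vertices the
first letters of its words. Its edges are the words of $\mathbf P$ of
length two that join such vertices.

\begin{lem}\label{SG}
For a word $\mathbf w$, the absorption $\mathbf w\preceq\mathbf P$ holds
in $S_G$ if and only if one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\mathbf P$ has a word of length at least three;
\item $\mathbf w$ is a word of $\mathbf P$ or the first letter of one;
\item $\mathbf w$ is a variable occurring in $\mathbf P$, and the head
digraph of $\mathbf P$ has no homomorphism to $G$.
\end{enumerate}
\end{lem}
\begin{proof}
In case (a) the premise of the displayed implication is never satisfied.
Assume that (a) fails and that $\mathbf w$ is not a word of $\mathbf P$.
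If $\mathbf w$ is not a variable of $\mathbf P$, the absorption fails in
$Q(K_0)$. Indeed, use $x\mapsto a$, $y\mapsto b$ for $\mathbf w=xy$ with
$x\neq y$, use $x\mapsto\{a,b\}$ for $\mathbf w=x^2$, and use
$x\mapsto ccc$ for $\mathbf w=x$. Send all other variables to $c$; this
also covers longer $\mathbf w$.

The remaining case is that $\mathbf w$ is a variable occurring in a word
of $\mathbf P$ of length two. In either factor, the premise then forces
$\boldsymbol\ell$ and $\mathbf r$ to be empty, and forces the variables of
all such words to receive sets of letters. So the absorption holds in
$Q(K_0)$. For $K_G$, the first letters of these words must receive
vertices of $G$, which settles case (b). More generally, the premise
sends every nonisolated vertex of the head digraph to a set of vertices of
$G$, and so yields a homomorphism to $G$. This settles case (c). If
neither (b) nor (c) holds, extend a homomorphism of the head digraph by
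sending all other variables to $*$. The premise is then satisfied, and
$\mathbf w$ is sent to $*\notin K_G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{factors}]
From a term one can compute in polynomial time its variables, the first
and last letters of its words, its words of length at most two, and
whether it has a longer word. Hence $\EQ(E)\in\PT$ for $E\neq D_2$, and
$\EQ(S\times E)$ reduces to $\EQ(S)$.

(i) The converse reductions are implicit in the proofs of
\cite[Theorems~3.1 and~3.4]{MY}. We may assume that $S$ is nontrivial and
$E\notin\V(S)$. For $E=T_2$, the semiring $S$ then satisfies an identity
$x\approx\mathbf r(x)$ in which $\mathbf r$ involves multiplication. An
identity $\mathbf s\approx\mathbf t$ holds in $S$ exactly when
$\mathbf r(\mathbf s)\approx\mathbf r(\mathbf t)$ holds in $S\times T_2$.

For $E=M_2$, there is a term $\mathbf a(x,y)$ that contains both variables
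and does not depend on $y$ in $S$. An identity with the same variables on
both sides holds in $S$ exactly when it holds in $S\times M_2$. Otherwise
we may suppose that $\mathbf s$ has variables absent from $\mathbf t$. Let
$\mathbf s[\mathbf u]$ denote the result of replacing each such variable
$x$ by $\mathbf u$. Then $\mathbf s\approx\mathbf t$ is equivalent in $S$
to the three identities
\[
 \mathbf s\approx\mathbf s[\mathbf a(x,x)],\qquad
 \mathbf s[\mathbf a(x,\mathbf t)]\approx\mathbf s[\mathbf a(\mathbf t,x)],
 \qquad
 \mathbf s[\mathbf a(\mathbf t,\mathbf t)]\approx\mathbf t,
\]
each of which has the same variables on both sides.

(ii) Let $H$ be a nonempty digraph and $y$ a new variable. By
Lemma~\ref{SG}, the absorption
\[
 y\preceq\sum_{uv\text{ an edge of }H}uv+\sum_{v\text{ a vertex of }H}vy
\]
fails in $S_G$ exactly when $H$ has a homomorphism to $G$. If $G$ is the
undirected triangle, $\EQ(S_G)$ is therefore coNP-complete. On the other
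hand, an absorption of a variable that holds in $L_2$ or in $N_2$ falls
under Lemma~\ref{SG}(b). Condition (c) is thus never needed for
$S_G\times L_2$ or $S_G\times N_2$, and both problems are in $\PT$. For
$R_2$, reverse the multiplication.

(iii) For $a\in S$, put $v=a+a^2+\cdots+a^n$. The idempotent $v^\omega$
forms a one-element subsemiring. So $D_2$ embeds in $S\times D_2$, and
Theorem~\ref{hard:D} applies.
\end{proof}

\begin{remark}\label{rem:universal}
Lemma~\ref{SG} and the proof of (ii) show that $\EQ(S_G)$ and $\CSP(G)$
reduce to each other. Every CSP over a finite structure is polynomially
equivalent to one over a digraph \cite{FV}. Hence a dichotomy for finite
ai-semirings necessarily contains the CSP dichotomy, even when all
products of three elements are equal.
\end{remark}

\end{document}
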